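\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\cot@}{}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Ct}{Ct}
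\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Howe Duality for Quantum Queer Superalgebras\\ at Roots of Unity and in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of validity of the Howe duality for quantum queer superalgebras, for an arbitrary parameter $q$ in a field of characteristic different from $2$. Let $e$ be the least positive integer with $[e]_{q^2}=0$. For $m,n\geqslant2$, the multiplicity-free decomposition of $\A_q(\mathfrak q_n,\mathfrak q_m)$ holds exactly in the degrees $d<e$. It survives in all degrees, as a filtration by determinantal ideals with the generic characters, exactly when $\min(m,n)\leqslant e$. The first fundamental theorem of invariant theory in rank $r$ holds if and only if $r<e$, and so does the Sergeev--Olshanski duality in all degrees. In that range we also prove the second fundamental theorem.
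\end{abstract}

\section{Introduction}

The Howe duality for a pair of queer Lie superalgebras is due to S.-J.~Cheng and W.~Wang \cite{CW00} and to A.~Sergeev \cite{Se}. Z.~Chang and Y.~Wang \cite{CW} quantized it. They constructed a superalgebra $\A_q(\mathfrak q_n,\mathfrak q_m)$ over $\mathbb C((q))$, decomposed it without multiplicities, and recovered the Sergeev--Olshanski duality \cite{Ol} from the decomposition. Later work includes the first fundamental theorem of invariant theory \cite{CW2}, a calculus of webs that also describes the kernel of the action on tensor space \cite{BDK}, and explicit highest weight vectors \cite{BCWW}. These results are in characteristic zero, with $q$ transcendental or equal to $1$.

For general linear groups, the first fundamental theorem holds over any field and for any $q$ \cite{DP,GLR}, although complete reducibility is lost. Supergroups behave differently. K.~Coulembier, P.~Etingof, A.~Kleshchev and V.~Ostrik \cite{CEKO} showed that Schur--Weyl duality for $GL(m|n)$, $mn\ne0$, can hold in all degrees in characteristic $p$ only if $m+n<p$, and they left the converse open. In type $Q$, the irreducible representations in characteristic $p$ were classified in \cite{BK02,BK03}, integral queer $q$-Schur superalgebras were studied in \cite{DW,FS}, and M.~Chen and J.~Wan \cite{ChW} determined when the Hecke--Clifford superalgebra is semisimple. We know of no earlier criterion for the fundamental theorems in type $Q$ outside the semisimple range.

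In this paper, $q$ is any nonzero element of a field of characteristic different from $2$. All the answers depend on one number $e$. It is the order of $q^4$ if $q^4\neq1$ and the characteristic if $q^4=1$, with characteristic zero read as $e=\infty$. We prove the following.
\begin{itemize}
\item For $m,n\geqslant2$, the decomposition of \cite{CW} holds in degree $d$ if and only if $d<e$. The layers of the determinantal filtration of $\A_q(\mathfrak q_n,\mathfrak q_m)$ have, in all degrees, the characters predicted by that decomposition if and only if $\min(m,n)\leqslant e$ (Theorem~\ref{thm:howe}).
\item The invariants of the quantum queer supergroup of rank $r$ are generated by contractions if and only if $r<e$. The relations are then generated in degree $(r+1)(r+2)/2$ (Theorem~\ref{thm:fft}).
\item The Sergeev--Olshanski duality in rank $n$ holds in all degrees if and only if $n<e$. Otherwise we find the first degree in which it fails (Theorem~\ref{thm:sergeev}).
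\end{itemize}

Our approach compares two estimates. The first bounds the regularity of the derived ring of invariants in rank $r$, and grows like $rn$ in the number $n$ of vectors. The second says that an irreducible representation with $n$ rows has degree at least about $en$. For $r<e$ they leave no room for new invariants or for higher cohomology. The first estimate is modelled on the Kempf--Lascoux--Weyman method \cite{We}; the link between super Grassmannians and determinantal syzygies is due to S.~Sam and A.~Snowden \cite{SS}. In place of Grassmannians we use a mirabolic quotient of the coordinate superalgebra. The second estimate extends part of the highest weight theory of \cite{BK02,BK03} to arbitrary $q$. Non-surjectivity is deduced from non-injectivity by a dimension count, as in \cite{CEKO}.

\section{Quantum coordinate superalgebra $\A_q(\mathfrak q_n,\mathfrak q_m)$}

This section fixes notation and defines the coordinate superalgebras for an arbitrary parameter.

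Let $\Bbbk$ be an algebraically closed field of characteristic different from $2$, let $q\in\Bbbk^\times$, and put $\xi=q-q^{-1}$. Apart from Theorem~\ref{thm:howe}(a), our theorems are statements about ranks of linear maps, so they descend to subfields containing $q$. Set
$$[a]=q^{2a-2}+q^{2a-6}+\cdots+q^{2-2a}.$$
Let $e\in\{2,3,\ldots,\infty\}$ be the least $a\geqslant1$ with $[a]=0$. For $a\geqslant1$ we have $[a]=0$ if and only if $e\mid a$. Put
$$\tau(n)=\frac{n(n+1)}2,\qquad \delta(n)=\sum_{i=1}^n\min(i,e).$$
Thus $\delta(n)\leqslant\tau(n)$, with equality exactly when $n\leqslant e$. All objects are $\mathbb Z_2$-graded and obey the sign rule. We suppress parity shifts and usually omit the prefix ``super''. The spaces $\Hom$ and $\End$ include odd maps.

Let $V_n$ have basis $v_a$, $a\in\{\pm1,\ldots,\pm n\}$, where $v_a$ has parity $|a|=\bar0$ for $a>0$ and $|a|=\bar1$ for $a<0$, and $v_{\pm i}$ has weight $\epsilon_i$. The Hecke--Clifford superalgebra $\HC_d$ is generated by the Hecke algebra $\mathcal H_d$, in which $(T_i-q)(T_i+q^{-1})=0$, and by anticommuting odd elements $C_1,\ldots,C_d$. The further relations are $C_i^2=-1$, $T_iC_i=C_{i+1}T_i$, and $T_iC_j=C_jT_i$ for $j\neq i,i+1$. It acts on $V_n^{\otimes d}$ through the operators $Cv_a=(-1)^{|a|}v_{-a}$ and
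\begin{equation}\label{eq:T}
T(v_a\otimes v_b)=(-1)^{|a||b|}q^{\varphi(a,b)}v_b\otimes v_a+\delta_{a<b}\,\xi\, v_a\otimes v_b+(-1)^{|b|}\delta_{-a<b}\,\xi\, v_{-a}\otimes v_{-b},
\end{equation}
where $\varphi(a,b)=(-1)^{|b|}(\delta_{a,b}+\delta_{a,-b})$; see \cite{Ol,CW}.

\begin{definition}
The \emph{quantum coordinate superalgebra} is
$$\A(n,m)=\A_q(\mathfrak q_n,\mathfrak q_m)=\bigoplus_{d\geqslant0}(V_n^{\otimes d})^*\otimes_{\HC_d}V_m^{\otimes d},$$
with the product given by concatenation. We write $\A_n=\A(n,n)$.
\end{definition}

It is generated by the matrix elements $t_{ab}=t_{-a,-b}$ and is graded by row weights in $\mathbb N^n$ and column weights in $\mathbb N^m$. Its part of degree $d$ is dual to $\Hom_{\HC_d}(V_m^{\otimes d},V_n^{\otimes d})$. Composition dualizes to algebra homomorphisms
$$\Delta_r:\A(n,m)\to\A(n,r)\otimes\A(r,m),\qquad t_{ab}\mapsto\sum_c t_{ac}\otimes t_{cb}.$$
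So $\A_n$ is a bialgebra and $\A(n,m)$ is an $(\A_n,\A_m)$-bicomodule. The $\A_n$-comodules are the polynomial representations of the quantum queer supergroup. Those of degree $d$ are the modules over the queer $q$-Schur superalgebra $\cQ(n,d)=\End_{\HC_d}(V_n^{\otimes d})$.

The \emph{length} $\ell(\mu)$ of a composition $\mu$ is the number of its nonzero entries. We introduce left and right $\A_n$-comodules
$$R_n^\mu=\bigotimes_i\A(n,1)_{\mu_i},\qquad B_n^\mu=\bigotimes_i\A(1,n)_{\mu_i}.$$

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(a)] The character of $\A(n,m)$ is $\prod_{i,j}(1+x_iy_j)/(1-x_iy_j)$.
\item[(b)] Multiplying the columns, or the rows, in any order gives isomorphisms $\A(n,1)^{\otimes m}\cong\A(n,m)\cong\A(1,m)^{\otimes n}$. In particular, $R_n^\mu$ and $B_n^\mu$ are injective if $\ell(\mu)\leqslant n$.
\item[(c)] The characters of $\A_n$-comodules are symmetric.
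\item[(d)] There is a weight-preserving equivalence between left and right $\A_n$-comodules that sends $R_n^\mu$ to $B_n^\mu$ for all $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_m$ be the span of the $v_{-i}$, $i>0$. By \eqref{eq:T}, $U_m^{\otimes d}$ is the usual tensor space for $\mathcal H_d$, and $V_m^{\otimes d}=\HC_d\otimes_{\mathcal H_d}U_m^{\otimes d}$. Hence the $\mu$-weight space of $V_m^{\otimes d}$ is induced from the character $T_i\mapsto-q^{-1}$ of the parabolic subalgebra $\mathcal H_\mu$. It is generated by any one of its basis tensors with negative indices. In the same way, the $\mu$-weight space of $(V_n^{\otimes d})^*$ is induced from $T_i\mapsto q$ and is generated by any one of its basis tensors with positive indices.

Du and Wan \cite[Theorem~5.3]{DW} give a basis for the homomorphisms between such induced modules, over any commutative ring containing $\frac12$. (Their Hecke generators correspond to our $-q^{-1}T_i$.) The basis is indexed by pairs of matrices, with entries in $\mathbb N$ and in $\{0,1\}$, whose sum has the prescribed row and column sums. This is (a). The maps in (b) are surjective by the first paragraph, so they are bijective by (a). Permuting $\mu$ does not change the induced module, which gives (c).

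Finally, $T_i\mapsto-T_i^{-1}$, $C_i\mapsto\sqrt{-1}\,C_i$ is an anti-automorphism of the superalgebra $\HC_d$. By the first paragraph, the associated duality fixes every weight space of tensor space up to isomorphism. Transposing homomorphisms gives (d).
\end{proof}

By \eqref{eq:T}, $\A(1,1)$ has an even generator $t$ and an odd generator $\bar t$, where $\bar t^2=0$ and $\bar tt$ is a nonzero multiple of $t\bar t$. The elements $t^i$ and $t^i\bar t$ form a basis.

The \emph{generic case} is the one where $\Bbbk$ is an algebraic closure of $\mathbb C((v))$ and $q=v$. There $\cQ(n,d)$ is the image of $\mathrm U_q(\mathfrak q_n)$, and the main theorem of \cite{CW} reads
\begin{equation}\label{eq:howe}
\A(n,m)_d\cong\bigoplus_{\lambda\in\mathrm{SP}(d),\ \ell(\lambda)\leqslant\min(m,n)}\cL_n(\lambda)\circledast\cL_m(\lambda).
\end{equation}
Here $\mathrm{SP}(d)$ is the set of strict partitions of $d$, $\cL_n(\lambda)$ is irreducible of highest weight $\lambda$, and $\circledast$ denotes the irreducible constituent of the outer tensor product. The summand indexed by $\lambda$ has character $2^{-\ell(\lambda)}Q_\lambda(x)Q_\lambda(y)$, where $Q_\lambda$ is Schur's $Q$-function.

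By Proposition~\ref{prop:basic}(a), the weight spaces of $\A(n,m)$ and all structure maps come by base change from projective $\mathbb Z[\frac12,v^{\pm1}]$-modules. So a linear map built from the structure maps has at most its generic rank, and its kernel has at least its generic dimension. We refer to this as \emph{semicontinuity}. It applies to cotensor products, and to the largest subcomodule of $B_n^\mu$ with weights in a given set, since both are kernels.

\medskip
For $r\leqslant n$ and an $\A_n$-comodule $M$, the \emph{truncation} $M|_r$ is the sum of the weight spaces supported in the last $r$ coordinates. Truncation is an exact monoidal functor to $\A_r$-comodules. On left comodules it has the right adjoint $\A(n,r)\bx_{\A_r}-$, where $\bx$ is the cotensor product. We denote the derived functor, on complexes bounded below, by $\sJ_r^n$. For $r\leqslant k\leqslant n$ we have
$$\sJ_k^n\sJ_r^k=\sJ_r^n,\qquad(\sJ_r^nM)|_k=\sJ_r^kM,\qquad \sJ_r^r=\mathrm{id}.$$
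A complex $M$ is \emph{$r$-saturated} if $M\to\sJ_r^n(M|_r)$ is a quasi-isomorphism. Equivalently, $M$ is represented by a complex, bounded below, of direct sums of comodules $R_n^\mu$ with $\ell(\mu)\leqslant r$. Let $\cC_n$ be the category of $\A_n$-comodules all of whose weights have length $n$.

\begin{definition}
The \emph{determinantal ideals} of $\A(n,m)$ are $\cI_0=\A(n,m)$ and $\cI_r=\cI_r(n,m)=\ker\Delta_{r-1}$ for $r\geqslant1$.
\end{definition}

Thus $\cI_r$ is the largest left (or right) subcomodule whose weights all have length at least $r$. It vanishes for $r>\min(m,n)$. In the generic case it is the sum of the terms of \eqref{eq:howe} with $\ell(\lambda)\geqslant r$, so it vanishes in degrees below $\tau(r)$.

\section{A mirabolic quotient of $\A_q(\mathfrak q_n)$}

This section develops an induction functor that plays the role of cohomology on projective space. Let $\mathfrak a\subset\A_n$ be the span of the $t_{a,-n}$ with $a\neq-n$. It is a coideal, so $\cP_n=\A_n/(\mathfrak a)$ is a bialgebra. The element $\chi=t_{-n,-n}$ is group-like in $\cP_n$, and we also write $\chi$ for the corresponding one-dimensional comodule. The \emph{level} of a weight is its last coordinate, and $Y_{[a]}$ denotes the part of level $a$ of a comodule $Y$.

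By \eqref{eq:T},
$$T(v_b\otimes v_{-n})=(-1)^{|b|}q^{\varphi(b,-n)}v_{-n}\otimes v_b.$$
Apply the relation $\phi T\otimes w=\phi\otimes Tw$ of $\A_n$ to $w=v_b\otimes v_{-n}$. For $\phi$ vanishing on $v_{-n}\otimes V_n$, it gives $\mathfrak a\A_n=\A_n\mathfrak a$. For $\phi$ dual to $v_{-n}\otimes v_a$, it gives $q^{\varphi(a,-n)}t_{ab}\chi=q^{\varphi(b,-n)}\chi t_{ab}$ in $\cP_n$. Consequently,
\begin{equation}\label{eq:P}
\cP_n\cong\Bbbk[\chi]\otimes\A(n,n-1),\qquad \chi\otimes Y\cong Y\otimes\chi\quad\text{for every $\cP_n$-comodule }Y.
\end{equation}
The first isomorphism is multiplication, by Proposition~\ref{prop:basic}(b). The second rescales each level by a power of $q$. We use it below without further mention.

By \eqref{eq:P}, the row level of an element of $\cP_n$ is at least its column level. Both equal $a$ exactly on $\chi^a\A_{n-1}$, where $\A_{n-1}\subset\cP_n$ is the sub-bialgebra on the first $n-1$ indices. Hence $Y_{[\leqslant a]}$ is a subcomodule of a left comodule $Y$, and $X_{[\geqslant a]}$ is a subcomodule of a right comodule $X$. The factors of these \emph{level filtrations} have the form $\chi^a\otimes M$ with $M$ an $\A_{n-1}$-comodule. By Proposition~\ref{prop:basic}(b), the factors of $R_n^b$ are $R_{n-1}^b$ and two copies of $\chi^c\otimes R_{n-1}^{b-c}$ for each $1\leqslant c\leqslant b$. The same holds for $B_n^b$.

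Let $t,\bar t$ be the generators in the last column of $\A(1,n)$. Both transform by $\chi$. Put $Z^b=B_n^b/tB_n^{b-1}$ and $\bar B^b=B_n^b/\bar tB_n^{b-1}$. We obtain exact sequences of right $\cP_n$-comodules
\begin{gather}
0\to\chi\otimes B_n^{b-1}\to B_n^b\to Z^b\to0,\qquad 0\to\chi\otimes B_{n-1}^{b-1}\to Z^b\to B_{n-1}^b\to0,\label{eq:t}\\
0\to\chi\otimes\bar B^{b-1}\to B_n^b\to\bar B^b\to0.\label{eq:tbar}
\end{gather}

We write $\Ct^s(X,Y)=\Cotor^s_{\cP_n}(X,Y)$, and let $\Ind_n$ be the derived functor of $\A_n\bx_{\cP_n}-$. It is right adjoint to restriction, and
$$H^s(\Ind_nY)_\mu=\Ct^s(B_n^\mu,Y).$$
Truncation from $\cP_n$ to $\cP_r$, its derived right adjoint $\tilde\sJ_r^n$, and $r$-saturated complexes are defined as for $\A_n$. Comparing left adjoints gives $\Ind_n\tilde\sJ_r^n=\sJ_r^n\Ind_r$.

\begin{lemma}\label{lem:inj}
\begin{enumerate}
\item[(a)] As a left comodule, $\cP_n$ is the sum of the $\chi^a\otimes R_n^\nu$ with $a\geqslant0$ and $\nu\in\mathbb N^{n-1}$. For these, $\Ind_n(\chi^a\otimes R_n^\nu)=R_n^a\otimes R_n^\nu$.
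\item[(b)] Let $X$ be the tensor product, in any order, of $\bar B^b$ and $B_{n-1}^{\nu_1},\ldots,B_{n-1}^{\nu_{n-1}}$. Then $X$ is injective, and $X\bx Y$ is the $(\nu,b)$-weight space of $Y$.
\item[(c)] A left comodule with levels $\geqslant a$ has a resolution by sums of injectives $\chi^c\otimes R_n^\nu$ with $c\geqslant a$.
\item[(d)] $\Ct^s(\chi\otimes X,\chi\otimes Y)=\Ct^s(X,Y)$ for all $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the decomposition of $\cP_n$ and $\A_n$ by column weights. For (b), multiply the rows of $\A_n$ in the given order. In $\cP_n$, the last row factors through $\bigoplus_b\bar B^b$ and the other rows factor through $\A(1,n-1)$. So $X$ maps onto the part of $\cP_n$ of row weight $(\nu,b)$, and the dimensions agree by \eqref{eq:P}. For (c), embed $Y$ by its coaction and iterate. Part (d) holds for $s=0$ because $\chi$ is not a zero divisor. It then holds for all $s$ because $\chi\otimes-$ preserves left injectives, by (a).
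\end{proof}

\begin{lemma}\label{lem:van}
Let $1\leqslant n\leqslant N$, and let $Y$ be a left $\cP_N$-comodule with levels $\geqslant1$. Let $X$ be a tensor product, in any order, of $p$ comodules of the form $B_N^b$ and $n-p$ of the form $B_{N-1}^b$. Then $\Ct^s(X,Y)=0$ for $s\geqslant p$. If $Y|_n=0$, then $\Ct^s(X,Y)=0$ for all $s$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$, $X$ has level $0$, and Lemma~\ref{lem:inj}(c) applies. For $p\geqslant1$, choose a factor $B_N^b$. Let $X(c)$ and $X^\circ(c)$ be obtained from $X$ by replacing it with $B_N^{b+c}$ and $B_{N-1}^{b+c}$, respectively. From \eqref{eq:t} we get exact sequences
\begin{equation}\label{eq:shift}
0\to\chi\otimes X(c)\to X(c+1)\to Z\to0,\qquad0\to\chi\otimes X^\circ(c)\to Z\to X^\circ(c+1)\to0.
\end{equation}
By induction and Lemma~\ref{lem:inj}(d), $\Ct^{s-1}(Z,\chi^{c+1}\otimes Y)=0$ for the values of $s$ in question. For these $s$, the maps
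$$\Ct^s(X(c),\chi^c\otimes Y)\to\Ct^s(X(c+1),\chi^{c+1}\otimes Y)$$
are therefore injective, and it suffices to prove vanishing for large $c$.

Apply \eqref{eq:tbar} to the chosen factor and the level filtration to the others. This filters $X(c)$ by comodules $\chi^i\otimes X'$, where $X'$ is a product of one $\bar B$ and $n-1$ factors $B_{N-1}$, and $i$ is bounded independently of $c$. For $c\geqslant i$ we have $\Ct^s(\chi^i\otimes X',\chi^c\otimes Y)=\Ct^s(X',\chi^{c-i}\otimes Y)$. By Lemma~\ref{lem:inj}(b), this is zero for $s>0$, and for $s=0$ it is a weight space of $\chi^{c-i}\otimes Y|_n$.
\end{proof}

\begin{proposition}\label{prop:ind}
Let $Y$ be a left $\cP_n$-comodule with levels $\geqslant1$.
\begin{enumerate}
\item[(a)] $H^s(\Ind_nY)=0$ for $s\geqslant n$.
\item[(b)] For every left $\A_n$-comodule $M$, the natural map $\Ind_n(Y)\otimes M\to\Ind_n(Y\otimes M)$ is a quasi-isomorphism.
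\item[(c)] Let $L\in\cC_n$ be a finite-dimensional left comodule. Then the cohomology of $\Ind_nL$ lies in $\cC_n$, and $H^{n-1}(\Ind_nL)$ has a quotient with the same character as $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the case $p=n=N$ of Lemma~\ref{lem:van}.

Let $N\geqslant n$, and let $\tilde Y$ be a $\cP_N$-comodule with levels $\geqslant1$. By Lemma~\ref{lem:inj}(c), the cone of $\tilde Y\to\tilde\sJ_n^N(\tilde Y|_n)$ has levels $\geqslant1$. Its truncation to rank $n$ is acyclic. By Lemma~\ref{lem:van}, the functor $(\Ind_N-)|_n$ kills this cone. Hence
\begin{equation}\label{eq:bc}
(\Ind_N\tilde Y)|_n\cong\big(\sJ_n^N\Ind_n(\tilde Y|_n)\big)|_n=\Ind_n(\tilde Y|_n).
\end{equation}

For (b), we may take $Y$ and $M$ homogeneous. Choose $N\geqslant n$ larger than the sum of their degrees, and put $\tilde Y=H^0\tilde\sJ_n^NY$ and $\tilde M=H^0\sJ_n^NM$. Resolve $\tilde Y$ by sums of comodules $\chi^a\otimes R_N^\nu$, and $\tilde M$ by sums of comodules $R_N^\kappa$. Since $\ell(\nu)+\ell(\kappa)<N$, the tensor product is an injective resolution over $\cP_N$. Lemma~\ref{lem:inj}(a) now gives $\Ind_N(\tilde Y)\otimes\tilde M\cong\Ind_N(\tilde Y\otimes\tilde M)$. Truncating and using \eqref{eq:bc} proves (b). The same resolution shows that $\Ind_N\tilde M=\tilde M$.

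The first claim in (c) is clear for $n=1$. For $n>1$ it follows from Lemma~\ref{lem:van}, because $L|_{n-1}=0$. For the second, take $N$ large and put $\tilde L=H^0\sJ_n^NL$ and $Y_0=\tilde L_{[0]}$. Then $Y_0|_n=0$ and $(\tilde L/Y_0)|_n=L$. By \eqref{eq:bc}, there is an exact triangle
$$(\Ind_NY_0)|_n\to L\to\Ind_nL\to.$$
So $H^{n-1}(\Ind_nL)$ maps onto $H^n(\Ind_NY_0)|_n$. To compute the latter, use \eqref{eq:shift} with $c=0$. By Lemma~\ref{lem:van}, the functors $\Ct^s(-,\chi\otimes Y_0)$ all kill $X(1)$ and $X^\circ(1)$. Thus $\Ct^s(X,Y_0)\cong\Ct^{s-1}(X^\circ(0),Y_0)$. Applying this $n$ times gives
$$\Ct^n(B_N^\mu,Y_0)\cong\Ct^0(B_{N-1}^\mu,Y_0)\qquad\text{for }\mu\in\mathbb N^n.$$
The right side has dimension $\dim L_\mu$, by Lemma~\ref{lem:inj}(b) and the symmetry of characters.
\end{proof}

As usual, part (b) extends to complexes $Y$ that are bounded below.

\begin{lemma}\label{lem:sat}
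Let $1\leqslant r\leqslant n$.
\begin{enumerate}
\item[(a)] If $M$ is an $(r-1)$-saturated complex over $\A_{n-1}$, then $\chi^a\otimes M$ is $r$-saturated over $\cP_n$.
\item[(b)] If $M$ is a finite-dimensional left $\A_r$-comodule, then $\sJ_r^nM$ has bounded cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
The level filtration of $\chi^a\otimes R_n^\nu$ begins with $\chi^a\otimes R_{n-1}^\nu$. Its other factors are sums of comodules $\chi^b\otimes R_{n-1}^\kappa$ with $\kappa\neq\nu$ and $\kappa_i\leqslant\nu_i$ for all $i$. Induction on $|\nu|$ gives:
\begin{quote}
$(*)$ \ $\chi^a\otimes R_{n-1}^\nu$ lies in the triangulated category generated by the $\chi^b\otimes R_n^\kappa$ with $\ell(\kappa)\leqslant\ell(\nu)$.
\end{quote}
If $\ell(\nu)\leqslant r-1$, these generators are $r$-saturated. A complex, bounded below, of $r$-saturated comodules is $r$-saturated. This proves (a).

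For (b), it suffices that each $B_r^\mu$, with $\mu$ of any length, has finite injective dimension. By Proposition~\ref{prop:basic}(d) we may consider $R_r^\mu$ instead. We use induction on $r$, the cases $r=0$ and $\mu=0$ being trivial. Write $R_r^\mu=R_r^a\otimes R_r^\nu$ with $a\geqslant1$. By Proposition~\ref{prop:ind}(b), this is $\Ind_r(\chi^a\otimes R_r^\nu)$. The comodule $\chi^a\otimes R_r^\nu$ is filtered by comodules $\chi^b\otimes R_{r-1}^\kappa$. By induction, these have finite resolutions by comodules $\chi^b\otimes I$ with $I$ injective over $\A_{r-1}$. By $(*)$, each $\chi^b\otimes I$ has finite injective dimension over $\cP_r$. Since $\Ind_r$ preserves injectives, we are done.
\end{proof}

\section{Highest weight theory}

In this section we find the least degree of an object of $\cC_n$. We work with right comodules; the results pass to left comodules by duality. The \emph{highest weight} of a nonzero homogeneous comodule is its lexicographically largest weight, which is a partition. For $q=1$, Lemmas~\ref{lem:strict} and~\ref{lem:cliff} and Proposition~\ref{prop:exist} go back to \cite{BK02,BK03}.

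\begin{lemma}\label{lem:strict}
If $\lambda$ is a highest weight and $\lambda_i=\lambda_{i+1}>0$, then $e\mid\lambda_i$. Hence a nonzero homogeneous object of $\cC_n$ has degree at least $\delta(n)$. If its degree is $\delta(n)$, its highest weight is $(\min(n,e),\ldots,\min(2,e),1)$.
\end{lemma}

\begin{proof}
Let $L_{ab}$, $a\leqslant b$, be Olshanski's generators of $\mathrm U_v(\mathfrak q_n)$. Put $k_i=L_{ii}$, $l_{ab}=(v-v^{-1})^{-1}L_{ab}$ for $a<b$, and $\bar k_i=-l_{-i,i}$. Since $\Delta L_{ab}=\sum_cL_{ac}\otimes L_{cb}$, these act on $V_n^{\otimes d}$ by matrices over $\mathbb Z[v^{\pm1}]$. They therefore specialize to elements of $\cQ(n,d)$. On a weight space of weight $\mu$, the defining relations \cite{Ol,GJKK} give
$$\bar k_i^2=[\mu_i],\qquad\bar k_i\bar k_{i+1}=-\bar k_{i+1}\bar k_i,\qquad[l_{-i-1,-i},\,l_{-i,i+1}]=\pm k_i^{-1}\bar k_{i+1}\pm k_{i+1}^{-1}\bar k_i.$$
The two elements in the commutator change weights by $\pm(\epsilon_i-\epsilon_{i+1})$. If $\lambda_i=\lambda_{i+1}$, both kill the $\lambda$-weight space, by maximality and symmetry. On that space $\bar k_{i+1}=\pm\bar k_i$, and so $2[\lambda_i]=0$. For an object of $\cC_n$, it follows by induction on $i$ that $\lambda_{n+1-i}\geqslant\min(i,e)$.
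\end{proof}

For $a\geqslant1$, the algebra $\cQ(1,a)$ has basis $1,\bar k_1$. Through the left coaction, $\bar k_1$ defines an odd endomorphism $\theta$ of the right comodule $B_n^a$, with $\theta^2=\pm[a]$. For a partition $\lambda$, the operators $\theta_1,\ldots,\theta_{\ell(\lambda)}$ on the factors of $B_n^\lambda$ give an action of a Clifford algebra $\Cl(\lambda)$ of dimension $2^{\ell(\lambda)}$. This superalgebra has a single irreducible module up to parity. Its radical is generated by the $\theta_i$ with $e\mid\lambda_i$.

\begin{lemma}\label{lem:top}
Let $X$ be a finite-dimensional right $\A_n$-comodule.
\begin{enumerate}
\item[(a)] Every nonzero $\cP_n$-subcomodule of $B_n^a\otimes X_{[\geqslant i]}$ has a weight of level $\geqslant a+i$.
\item[(b)] If $W\subset B_n^a\otimes X$ is a subcomodule with levels $\leqslant a$, then the projection $W_{[a]}\to(B_n^a)_{[a]}\otimes X_{[0]}=B_1^a\otimes X_{[0]}$ is an injective map of $\cP_n$-comodules.
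\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tbar}, $B_n^a\otimes X_{[\geqslant i]}$ is filtered by comodules $\chi^c\otimes\bar B^b\otimes M$, where $b+c\geqslant a+i$ and $M$ is an $\A_{n-1}$-comodule. Multiplying by $t^c$ and embedding $M$ in an injective, we embed such a factor in a sum of comodules $\bar B^{b+c}\otimes B_{n-1}^\nu$ with $\nu\in\mathbb N^{n-1}$. The latter is the part of $\cP_n$ of row weight $(\nu,b+c)$. Each of its nonzero subcomodules has that weight, since the counit does not vanish on it. This proves (a). In (b), $W_{[a]}$ is a $\cP_n$-subcomodule, and it meets $B_n^a\otimes X_{[\geqslant1]}$ trivially by (a).
\end{proof}

For a partition $\lambda$ with $\ell(\lambda)\leqslant n$, let $\nabla_n(\lambda)$ be the largest subcomodule of $B_n^\lambda$ having no weight lexicographically larger than $\lambda$. We write $\lambda^-=(\lambda_2,\lambda_3,\ldots)$.

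\begin{lemma}\label{lem:cliff}
The map $\Cl(\lambda)\to\End\nabla_n(\lambda)$ is surjective. Up to parity, there is at most one irreducible comodule $\cL_n(\lambda)$ of highest weight $\lambda$, so the irreducible characters are linearly independent. If $e\mid\lambda_1$, then $\theta_1$ kills the image of every homomorphism $\cL_n(\lambda)\to B_n^\lambda$.
\end{lemma}

\begin{proof}
Write $\nabla=\nabla_n(\lambda)$. Lemma~\ref{lem:top}(b) embeds $\nabla_{[\lambda_1]}$ in $B_1^{\lambda_1}\otimes\nabla_{n-1}(\lambda^-)$. Iterating, the weight space of $\nabla$ of weight $\bar\lambda=(\lambda_n,\ldots,\lambda_1)$ projects injectively to $B_1^\lambda$. Identify $B_n^\lambda$ with the part of $\A_n$ of row weight $\bar\lambda$. Composition with the counit $\varepsilon$ identifies $\End\nabla=\Hom(\nabla,B_n^\lambda)$ with $(\nabla_{\bar\lambda})^*$. The functionals $\varepsilon\circ c$, $c\in\Cl(\lambda)$, span $(B_1^\lambda)^*$. This proves surjectivity.

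The comodule $\nabla$ is injective among comodules with no weight larger than $\lambda$. Every irreducible $L$ of highest weight $\lambda$ embeds in it. So the spaces $\Hom(L,B_n^\lambda)=\Hom(L,\nabla)$ are irreducible $\End\nabla$-modules, and they are distinct for distinct $L$. The remaining claims follow from the structure of $\Cl(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:exist}
For $1\leqslant n\leqslant N$, there is an irreducible $\A_N$-comodule of degree $\delta(n)$ whose weights all have length $\geqslant n$ and entries $\leqslant e$. Its truncation to rank $n$ is a nonzero object of $\cC_n$.
\end{proposition}

\begin{proof}
The last claim follows from the first: if $k$ is the least length of a weight, then $\delta(k)\leqslant\delta(n)$ by Lemma~\ref{lem:strict}. It suffices to find a nonzero comodule with the stated degree and weights. For $n\leqslant e$, the comodule $B_N^{(n,\ldots,2,1)}$ has such a subcomodule in the generic case, and hence always, by semicontinuity.

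Let $n>e$, and let $X$ be an irreducible right comodule as in the statement for $n-1$. Then $M=X_{[0]}$ is a nonzero idempotent truncation of $X$, so it is an irreducible $\A_{N-1}$-comodule. Its highest weight $\mu$ has $\mu_1=e$, by Lemma~\ref{lem:strict}. Consider the left comodules
$$Y=\chi^e\otimes M^*,\qquad W=\A_N\bx_{\cP_N}Y.$$
The degree of $W$ is $\delta(n)$. Since $Y|_{n-1}=0$, Lemma~\ref{lem:van} gives $W|_{n-1}=0$. By Lemma~\ref{lem:top}(a), $W_\kappa=\Hom_{\cP_N}(\chi^e\otimes M,B_N^\kappa)$ vanishes if $\kappa_1>e$. It remains to show that $W\neq0$. Put
$$h_c=\Hom_{\cP_N}(\chi^{e+c}\otimes M,\,B_N^{e+c}\otimes X)=\Ct^0(B_N^{e+c}\otimes X,\,\chi^c\otimes Y).$$
As $h_0=(B_N^e\otimes X)\bx_{\A_N}W$, we only need $h_0\neq0$.

The comodule $B_N^{e+c}\otimes X_{[\geqslant1]}$ is filtered by comodules $\chi^i\otimes\bar B^b\otimes M'$, where $i\leqslant e+1$, $b+i>e+c$, and $M'$ is an $\A_{N-1}$-comodule. For $c>e$, all the functors $\Ct^s(-,\chi^c\otimes Y)$ kill these factors. To see this, cancel $\chi^i$, resolve $M'$ by injectives, and use Lemma~\ref{lem:inj}(b), noting that $\chi^{c-i}\otimes Y$ has no weight of level $b$. So for large $c$ we may replace $X$ by $M$ in the definition of $h_c$, and we find $\dim h_c=2\dim\End M$.

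Next, \eqref{eq:t} gives exact sequences
$$0\to h_{c-1}\to h_c\to\Hom_{\cP_N}(\chi^{e+c}\otimes M,\,Z^{e+c}\otimes X).$$
Since $Z^{e+c}\otimes X$ has levels $\leqslant e+1$, the last term vanishes for $c\geqslant2$. For $c=1$ it is $\Hom_{\A_{N-1}}(M,B_{N-1}^e\otimes X')$, where $X_{[e]}=\chi^e\otimes X'$.

Suppose that $h_0=0$. Then $B_{N-1}^e\otimes X'$ has a subcomodule $S\cong M\oplus M$. By Lemma~\ref{lem:top}(b) in rank $N-1$, the projection $S_{[e]}\to B_1^e\otimes X'_{[0]}$ is injective. The symmetry of $\ch X$ shows that $X'_{[0]}$ and $M_{[e]}$ have the same character in the first $N-2$ variables. Hence the projection is bijective, and there is a homomorphism $f:X'\to B_{N-1}^{\mu^-}$ that is nonzero on $X'_{[0]}$. It follows that $(\theta\otimes f)(S)\neq0$. So $\theta_1$ fails to kill the image of some homomorphism $M\to B_{N-1}^\mu$. This contradicts Lemma~\ref{lem:cliff}.
\end{proof}

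\section{Howe duality for quantum queer superalgebras}

We can now state the main results.

\begin{theorem}[Howe duality for an arbitrary parameter]\label{thm:howe}
Let $m,n$ be positive integers.
\begin{enumerate}
\item[(a)] If $d<e$, the multiplicity-free decomposition \eqref{eq:howe} holds, and its summands have their generic characters. If $m,n\geqslant2$ and $d\geqslant e$, then $\A(n,m)_d$ is not completely reducible.
\item[(b)] The equalities
$$\ch\cI_r/\cI_{r+1}=\sum_{\lambda\text{ strict},\ \ell(\lambda)=r}2^{-r}Q_\lambda(x_1,\ldots,x_n)\,Q_\lambda(y_1,\ldots,y_m)$$
hold for all $r$ if and only if $\min(m,n)\leqslant e$. In that case, for $r\leqslant\min(m,n)$, the ideal $\cI_r$ is generated in degree $\tau(r)$, and
$$\cI_r/\cI_{r+1}\cong\A(n,r)\bx_{\A_r}\cI_r(r,r)\bx_{\A_r}\A(r,m).$$
\end{enumerate}
\end{theorem}

Part (b) will follow from the invariant-theoretic form of the duality. The cotensor product below is the algebra of invariants of $n$ vectors and $m$ covectors in rank $r$, and the elements $\Delta_r(t_{ab})$ are the even and odd contractions.

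\begin{theorem}[Fundamental theorems]\label{thm:fft}
Let $0\leqslant r<\min(m,n)$. The homomorphism
$$\Delta_r:\A(n,m)\to\A(n,r)\bx_{\A_r}\A(r,m)$$
is surjective if and only if $r<e$. If $r<e$, its kernel $\cI_{r+1}$ has the generic character and is generated as a right ideal in degree $\tau(r+1)$, and
$$\Cotor^s_{\A_r}(\A(n,r),\A(r,m))=0\qquad\text{for }s>0.$$
If $r\geqslant e$, it is bijective in degrees below $\delta(r+1)$, and neither injective nor surjective in degree $\delta(r+1)$.
\end{theorem}

The proofs rest on two lemmas about regularity. Fix $m$ and put $D_n=\A(n,m)$. By a \emph{$D_n$-module} we mean a left comodule, over $\A_n$ or $\cP_n$, with a right $D_n$-action that is a map of comodules. Complexes of modules are bounded below and have finite-dimensional cohomology in each bidegree.

Truncation and restriction are monoidal, so their right adjoints lift to modules. An injective module is an injective comodule, because the forgetful functor has the exact left adjoint $-\otimes D_n$. Hence $\sJ$, $\tilde\sJ$ and $\Ind$ lift to the derived categories of modules and can be computed on the underlying comodules.

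For a complex $F$ of $D_n$-modules, let
$$\sT F=\bigoplus_{i\geqslant0}F\otimes(D_n^+)^{\otimes i}[i]$$
be the bar complex computing $F\otimes^{\mathbf L}_{D_n}\Bbbk$, where $D_n^+$ is the part of positive degree. It is a complex of comodules, it commutes with truncation, and only the terms with $i\leqslant d$ contribute in degree $d$. Define
$$\reg F=\sup\{s+d\mid H^s(\sT F)_d\neq0\}.$$

The algebra $D_n$ is Koszul, that is, $\reg\Bbbk=0$. Indeed, suppose a graded algebra $D$ is free over a Koszul subalgebra $D'$, and $D''=\Bbbk\otimes_{D'}D$ is a Koszul quotient algebra. Then $D''$ has a linear resolution over $D$, and so $D$ is Koszul. This applies first to $\Bbbk[t]\subset\A(1,1)$, and then to one column or row at a time, by Proposition~\ref{prop:basic}(b).

\begin{lemma}\label{lem:grass}
Let $0\leqslant r\leqslant n$, and let $F$ be a complex of $D_r$-modules with cohomology in $\cC_r$. Then
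$$\reg\sJ_r^nF\leqslant\reg F+r(n-r).$$
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is Koszulity. Let $r\geqslant1$.

\emph{Step 1.} Let $Y=\chi^a\otimes M$, where $a\geqslant1$ and $M\in\cC_{r-1}$ is homogeneous and finite-dimensional. We claim that
\begin{equation}\label{eq:step1}
\reg\sJ_r^n(\Ind_r(Y)\otimes D_r)\leqslant\deg Y+r(n-r)+r-1.
\end{equation}
Regard $D_{n-1}$ as the part of $D_n$ of level $0$, and put
$$G=\sJ_{r-1}^{n-1}(M\otimes D_{r-1}),\qquad\tilde G=\chi^a\otimes G\otimes_{D_{n-1}}D_n.$$
The algebra $D_n$ is free over $D_{n-1}$ on a basis of its last row. So the factors of the level filtration of $\tilde G$ are sums of complexes $\chi^b\otimes G$ with $b\geqslant1$. By Lemma~\ref{lem:sat}(a), $\tilde G$ is $r$-saturated. Since $\tilde G|_r\cong Y\otimes D_r$, we get $\tilde G\cong\tilde\sJ_r^n(Y\otimes D_r)$. By Proposition~\ref{prop:ind}(b),
$$\sJ_r^n(\Ind_r(Y)\otimes D_r)\cong\sJ_r^n\Ind_r(Y\otimes D_r)\cong\Ind_n\tilde G.$$
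Applying Proposition~\ref{prop:ind}(b) to each term of the bar complex, and then using freeness, we obtain
$$\sT\,\Ind_n\tilde G\cong\Ind_n\sT\tilde G\cong\Ind_n(\chi^a\otimes\sT G).$$
By induction, $\reg G\leqslant\deg M+(r-1)(n-r)$. By Proposition~\ref{prop:ind}(a), $\Ind_n$ raises cohomological degrees by at most $n-1$. Since $(r-1)(n-r)+n-1=r(n-r)+r-1$, this proves \eqref{eq:step1}.

\emph{Step 2.} We prove the lemma for $F=L\otimes D_r$, where $L\in\cC_r$ is irreducible of degree $d_0$. Fix $d$, and put
$$\Phi(-)=\big(\sT\sJ_r^n(-\otimes D_r)\big)_d,\qquad c=d_0+r(n-r)-d.$$
We must show that $\Phi(L)$ has no cohomology above degree $c$. There are finitely many such $L$, and each $\Phi(L)$ is bounded by Lemma~\ref{lem:sat}(b). Unless all are acyclic, choose $L$ and $s$ with $H^s\Phi(L)\neq0$ and $s$ as large as possible. Then $H^s\Phi$ is right exact on finite-dimensional objects of $\cC_r$ of degree $d_0$.

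By Proposition~\ref{prop:ind}, the cohomology of $\Ind_rL$ lies in $\cC_r$ and in degrees $\leqslant r-1$. Moreover, $H^{r-1}(\Ind_rL)$ has a quotient with the character of $L$. By Lemma~\ref{lem:cliff}, that quotient is $L$. Therefore
$$H^{s+r-1}\Phi(\Ind_rL)=H^s\Phi\big(H^{r-1}(\Ind_rL)\big)\neq0.$$
The factors of the level filtration of $L$ are as in Step 1. So \eqref{eq:step1} gives $s+r-1\leqslant c+r-1$, as required.

\emph{Step 3.} Let $F$ be arbitrary, with $\reg F<\infty$. Let $d_0$ be the least degree in which $F$ is not acyclic. Then $F_{d_0}\cong(\sT F)_{d_0}$ has bounded cohomology, lying in $\cC_r$ and in cohomological degrees $\leqslant\reg F-d_0$. By Step 2,
$$\reg\sJ_r^n(F_{d_0}\otimes D_r)\leqslant\reg F+r(n-r).$$
The cone $F'$ of $F_{d_0}\otimes D_r\to F$ has cohomology in $\cC_r$, is acyclic in degrees $\leqslant d_0$, and satisfies $\reg F'\leqslant\reg F$. Repeat the argument with $F'$. Any given degree of $\sT\sJ_r^nF$ is accounted for after finitely many steps.
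\end{proof}

For $1\leqslant r\leqslant n$, define a complex $K_r^n$ of $D_n$-modules by the exact triangle
$$K_r^n\to D_n\to\sJ_{r-1}^nD_{r-1}\to.$$
Its truncation to rank $k$ is $K_r^k$ for $r\leqslant k\leqslant n$, and is acyclic for $k<r$. In particular, the cohomology of $K_r^r$ lies in $\cC_r$.

\begin{lemma}\label{lem:reg}
We have $\reg K_r^n\leqslant\tau(r)+(r-1)(n-r)$.
\end{lemma}

\begin{proof}
For $r=1$, the complex $K_1^n=D_n^+$ has regularity at most $1$ by Koszulity. For $r<n$, the maps $D_n\to\sJ_r^nD_r\to\sJ_{r-1}^nD_{r-1}$ give an exact triangle
$$K_{r+1}^n\to K_r^n\to\sJ_r^nK_r^r\to.$$
By induction and Lemma~\ref{lem:grass}, the last two terms have regularity at most $\tau(r)+r(n-r)$. Hence
$$\reg K_{r+1}^n\leqslant\tau(r)+r(n-r)+1=\tau(r+1)+r(n-r-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fft}]
Put $K=K_{r+1}^n$. It has no cohomology in negative degrees. We have $H^0K=\cI_{r+1}$, the cokernel of $\Delta_r$ is $H^1K$, and $H^{s+1}K=\Cotor^s_{\A_r}(\A(n,r),\A(r,m))$ for $s>0$.

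Assume $r<e$. Suppose $H^s(\sT K)_d\neq0$, and let $k$ be the least length of one of its weights. Then $k\geqslant r+1$, and $H^s(\sT K_{r+1}^k)_d$ is a nonzero object of $\cC_k$. Lemmas~\ref{lem:strict} and~\ref{lem:reg} give
\begin{align*}
d&\geqslant\delta(k)\geqslant\tau(r+1)+(r+1)(k-r-1),\\
s+d&\leqslant\tau(r+1)+r(k-r-1),
\end{align*}
where the first line uses $e\geqslant r+1$. Hence $s\leqslant-(k-r-1)\leqslant0$, and $s=0$ forces $d=\tau(r+1)$.

Suppose that $H^s(K)_d\neq0$ for some $s>0$, with $d$ minimal. The quotient $(\sT K)_d/K_d$ then has cohomology only in negative degrees. So $H^s(K)_d$ embeds in $H^s(\sT K)_d=0$, a contradiction. This proves surjectivity and the vanishing of $\Cotor$. It also shows that $\cI_{r+1}/\cI_{r+1}D_n^+=H^0(\sT K)$, which is concentrated in degree $\tau(r+1)$.

In each pair of weights, semicontinuity gives
$$\operatorname{rank}\Delta_r\leqslant\text{generic rank}\leqslant\text{generic dimension of the target}\leqslant\text{dimension of the target}.$$
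Surjectivity forces equality throughout, so $\cI_{r+1}$ has the generic character.

Now assume $r\geqslant e$. All weights of the cohomology of $K$ have length $>r$. So $K$ is acyclic in degrees below $\delta(r+1)$, by Lemma~\ref{lem:strict}. Let $d=\delta(r+1)$. By Proposition~\ref{prop:exist}, $\cC_{r+1}$ has an irreducible object of degree $d$, and this embeds in $\A_{r+1}$. Thus
$$0\neq\cI_{r+1}(r+1,r+1)_d\subset\cI_{r+1}(n,m)_d.$$
Since $d<\tau(r+1)$, the map $\Delta_r$ is generically injective in degree $d$. Its target therefore has dimension at least $\dim\A(n,m)_d$. Having a nonzero kernel, $\Delta_r$ is not surjective in degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:howe}]
We begin with (b). If $\min(m,n)>e$, then $\cI_{e+1}$ is nonzero in degree $\delta(e+1)<\tau(e+1)$, so the equalities fail. If $\min(m,n)\leqslant e$, Theorem~\ref{thm:fft} gives the character and the generators of every $\cI_r$. For $r\leqslant\min(m,n)$ it also identifies $\A(n,m)/\cI_{r+1}$ with $\A(n,r)\bx\A_r\bx\A(r,m)$; the case $r=\min(m,n)$ is trivial. For $r\geqslant1$, the map $\Delta_{r-1}$ becomes $1\bx\Delta_{r-1}\bx1$. The formula for $\cI_r/\cI_{r+1}$ follows, because the cotensor product is left exact.

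We turn to (a). Let $d<e$ and $N\geqslant\max(d,m,n)$. It suffices to show that $\cQ(N,d)$ is semisimple. Tits' deformation theorem then shows that its irreducible modules are the specializations of the generic ones, and \eqref{eq:howe} follows by dualizing and truncating. If $q^2=1$, then $\HC_d$ is semisimple by Maschke's theorem, and hence so is $\cQ(N,d)$. For $q^2\neq\pm1$ one can appeal to \cite{ChW}. We give an argument that covers all $q^2\neq1$.

Let $J_1,\ldots,J_d\in\HC_d$ be the Jucys--Murphy elements of \cite{JN}. By that paper, the coefficients of $\prod_i(u-J_i-J_i^{-1})$ are central, and this polynomial acts on the generic irreducible module indexed by $\lambda\in\mathrm{SP}(d)$ as
$$f_\lambda(u)=\prod_i\prod_{c=0}^{\lambda_i-1}(u-2z_c),\qquad z_c=[c+1]-[c].$$
Let $0\leqslant c'<c<d$, and write $\{c-c',\,c+c'+1\}=\{2i,j\}$ with $j$ odd. Then
$$z_c-z_{c'}=\xi\,[i]\,(q^j-q^{-j}),\qquad 0<i<e,\quad 0<j<2e.$$
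So $z_c=z_{c'}$ only if $e$ is odd and $c+c'+1=e$. If there is no coincidence, $f_\lambda$ determines $\lambda$. Otherwise it determines the numbers $\lambda'_a+\lambda'_{e+1-a}$, where $\lambda'$ is the conjugate partition. Their successive differences give the multiplicity of $a$ in $\lambda$ minus that of $e-a$. Since $d<e$ and $e$ is odd, $a$ and $e-a$ are not both parts of $\lambda$. So $f_\lambda$ again determines $\lambda$.

Each of these distinct central characters occurs in $V_N^{\otimes d}$, because characteristic polynomials specialize. So $\cQ(N,d)$ has at least $|\mathrm{SP}(d)|$ blocks. By Lemmas~\ref{lem:strict} and~\ref{lem:cliff}, it has at most $|\mathrm{SP}(d)|$ irreducible modules. Hence the injective hull of $\cL_N(\lambda)$ has no other composition factor, and it is a direct summand of $\nabla_N(\lambda)$. As $\Cl(\lambda)$ is semisimple, Lemma~\ref{lem:cliff} shows that this hull has a semisimple endomorphism algebra. It is therefore irreducible, and $\cQ(N,d)$ is semisimple.

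Finally, let $m,n\geqslant2$ and $d\geqslant e$. Take $\lambda=(d)$ if $e\mid d$, and otherwise let $\lambda$ have the parts $e$ and $d-e$. Then $\lambda$ is strict, and $\nabla_m(\lambda)\subset B_m^\lambda\subset\A(n,m)_d$. In the generic case $\End\nabla_m(\lambda)$ is a nonzero quotient of the simple superalgebra $\Cl(\lambda)$. By semicontinuity, $\dim\End\nabla_m(\lambda)=\dim\nabla_m(\lambda)_\lambda\geqslant2^{\ell(\lambda)}$ in all cases. So $\End\nabla_m(\lambda)=\Cl(\lambda)$, which has a nonzero radical. Thus $\A(n,m)_d$ is not completely reducible as a right comodule, and hence not as a bicomodule.
\end{proof}

\begin{remark}
Take $q=1$ in characteristic $p>2$, and let $m,n>r$. Theorem~\ref{thm:fft} says that the polynomial $Q(r)$-invariants of $n$ vectors and $m$ covectors are generated by the contractions if and only if $r<p$. This is the exact range in which Sergeev's first fundamental theorem \cite{Se} holds in odd characteristic.
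\end{remark}

\section{Sergeev duality for quantum queer superalgebras}

As in the generic case \cite{CW}, the duality on tensor space is obtained by passing to multilinear weight spaces. The algebra $\cQ(n,d)$ is the centralizer of $\HC_d$ by definition. The two actions are therefore mutual centralizers exactly when
$$\pi_d:\HC_d\to\End_{\cQ(n,d)}(V_n^{\otimes d})$$
is surjective.

\begin{theorem}[Sergeev--Olshanski duality for an arbitrary parameter]\label{thm:sergeev}
The maps $\pi_d$ are surjective for all $d$ if and only if $n<e$. More precisely:
\begin{enumerate}
\item[(a)] Let $n<e$. Then $\ker\pi_d$ has its generic dimension. It is zero for $d<\tau(n+1)$, and for $d\geqslant\tau(n+1)$ it is the two-sided ideal generated by $\ker\pi_{\tau(n+1)}$. Moreover, $\operatorname{Ext}^s_{\cQ(n,d)}(V_n^{\otimes d},V_n^{\otimes d})=0$ for $s>0$.
\item[(b)] Let $n\geqslant e$. Then $\pi_d$ is bijective for $d<\delta(n+1)$, and is neither injective nor surjective for $\delta(n+1)\leqslant d<\tau(n+1)$.
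\end{enumerate}
\end{theorem}

\begin{proof}
Take $N>\max(d,n)$ and $\omega=(1^d,0^{N-d})$. The $\omega$-weight spaces of $V_N^{\otimes d}$ and of its dual are free $\HC_d$-modules of rank one. So the $(\omega,\omega)$-weight space of $\A_N$ is $\HC_d$. Likewise, the part of $\A(N,n)$ of row weight $\omega$ is $V_n^{\otimes d}$, and the part of $\A(n,N)$ of column weight $\omega$ is its dual. Their cotensor product is $\End_{\cQ(n,d)}(V_n^{\otimes d})$, and their $\Cotor$ groups are the corresponding $\operatorname{Ext}$ groups. The map $\Delta_n$ sends $h\in\HC_d$ to $\sum_xhx\otimes x^*$, where $x$ runs over a basis of $V_n^{\otimes d}$. So $\pi_d$ is the $(\omega,\omega)$-component of $\Delta_n$.

Under this identification, a product of multilinear elements, the first of which lies in $\cI_{n+1}$ and has degree $\tau(n+1)$, belongs to $\HC_d(\ker\pi_{\tau(n+1)})\HC_d$. Theorem~\ref{thm:fft} now gives surjectivity for $n<e$, all of (a), and the first claim of (b).

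Let $n\geqslant e$ and $d=\delta(n+1)$. Let $W$ be the irreducible left $\A_N$-comodule given by Proposition~\ref{prop:exist} for $n+1$. By Lemma~\ref{lem:strict}, the highest weight of $W|_{n+1}$ is $\lambda=(e,\ldots,e,e-1,\ldots,1)$. A partition dominating $\lambda$ has at most $n+1$ parts, so $\lambda$ is maximal among the weights of $W$ in the dominance order. Restrict $W$ to the ordinary $q$-Schur algebra $\End_{\mathcal H_d}(U_N^{\otimes d})\subset\cQ(N,d)$. It has a composition factor of highest weight $\lambda$.

An irreducible module over a $q$-Schur algebra has a nonzero $\omega$-weight space when its highest weight is column regular \cite[\S\S4.3--4.4]{Do}. This holds for $\lambda$, since $\lambda_i-\lambda_{i+1}\leqslant1$ for all $i$. So $W_\omega\neq0$, and $W$ embeds in the part of $\A_N$ of column weight $\omega$. Its image lies in $\cI_{n+1}$. Hence $\ker\pi_d\neq0$.

The inclusions $\HC_d\subset\HC_{d+1}$ show that $\ker\pi_d\neq0$ for all $d\geqslant\delta(n+1)$. For $d<\tau(n+1)$, the map $\pi_d$ is generically injective, so its target has dimension at least $\dim\HC_d$ by semicontinuity. It is therefore not surjective when $\delta(n+1)\leqslant d<\tau(n+1)$.
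\end{proof}

\begin{remark}
In the generic case, a generator of $\ker\pi_d$ was found in \cite{BDK}. For $n\geqslant e$, we have not determined the individual degrees $d\geqslant\tau(n+1)$ in which $\pi_d$ is surjective.
\end{remark}

\end{document}
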